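\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{assLD}{Assumption LD}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Law of large numbers for a parasite infection]{The law of large numbers for infected cells with a linear division rate: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the law of large numbers of Marguet and Smadi for ancestral lineages in a cell population infected by parasites. As printed, their theorem is false for some admissible parameters. We find the exact set of parameters for which it is true, and prove it there using two explicit martingales and one conditioning. For the other parameters, the same argument shows that a corrected statement holds if and only if its centring term forgets the initial condition. We verify this condition in several cases, in particular whenever the parasites outgrow the healthy cells and their diffusion coefficient is not identically zero.
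\end{abstract}

\maketitle

\section*{Introduction}

We consider a population of cells, each carrying a quantity of parasites that we call its load. The load is a diffusion with positive jumps and mean growth rate $g$. A cell with load $x$ dies at rate $q$ and divides at rate $\alpha x+\beta$, and its parasites are then shared at random between its daughters. The question is whether the ancestral trajectories of the cells alive at a large time are distributed like that of one typical cell.

Models of this kind go back to Kimmel \cite{Kimmel} in discrete time, and were studied by Bansaye and Tran \cite{BT} for Feller diffusions. The present model is due to Marguet and Smadi, whose main theorem \cite[Theorem 3.7]{MS} answers the question positively. Their proof realises the typical trajectory as the solution of a time-inhomogeneous Stochastic Differential Equation (SDE). It extends the absorption criteria of \cite{MS21} to time-dependent jump rates, derives drift and minorization conditions, and bounds the moments of order five. It then applies the inhomogeneous ergodic theorem and the law of large numbers of \cite{M2}. Other laws of large numbers, for unnormalised empirical measures, are found in \cite{AH,Cloez,BW,BBC,DEH}. The recent general results \cite{BBC,DEH} take the convergence of the first-moment semigroup as a hypothesis. For a constant branching rate, Jonckheere and Saglietti \cite{JS} give a necessary and sufficient condition for convergence in $\mathbb L^2$, and study when the limit is positive on survival.

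The theorem of \cite{MS} cannot be proved in its printed generality, because it has counterexamples. We show that it is true exactly when $g<\beta$ and a cell can lose all its parasites (Theorem \ref{thm:exact}). We deduce this from a criterion that covers all the parameters of \cite{MS} (Theorem \ref{thm:lln}). The proofs of these two theorems use only moments of order one and two. They need no SDE for the typical cell, no ergodic theorem and no Many-to-Two formula. We then check the criterion in the main cases left out by Theorem \ref{thm:exact}. From the literature on this model we use only the construction of the process and the identity that characterises the typical cell.

The tools themselves are classical. Conditioning on the population at an intermediate time is the method of \cite{AH,AK}. When $g>\beta$ we weight the cells by their load, as in \cite{Cloez} and in other parts of \cite{MS}, and we reproduce the contraction argument of \cite{HM}. The coupling used in that case is of the kind found in \cite{LW,LZZ}.

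Section \ref{sec:model} describes the model, and Section \ref{sec:results} contains the results and the counterexamples. Section \ref{sec:mto} gives two lemmas on the size of the population. The results are proved in Section \ref{sec:proofs}.

We write $\P_x$ and $\E_x$ when the initial state is one cell with load $x$, and $\|\mu\|$ for the total mass of $|\mu|$. The constant $C$ may change from line to line. It does not depend on time or on the initial load, and further dependences are shown by subscripts.

\section{Definition of the population process}\label{sec:model}

\subsection{Parasites, divisions and deaths}

During the life of a cell, its load solves
\begin{equation}\label{eq:sde}
\X_t=x+\int_0^t g\X_s\,ds+\int_0^t\sqrt{2\sigma^2(\X_s)}\,dB_s+\int_0^t\int_0^{p(\X_{s-})}\int_{\R_+}z\,\widetilde Q(ds,du,dz).
\end{equation}
Here $B$ is a Brownian motion and $\widetilde Q$ is an independent compensated Poisson measure with intensity $ds\,du\,\pi(dz)$. The state $0$ is absorbing, and the generator is
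$$\mathcal Gf(x)=gxf'(x)+\sigma^2(x)f''(x)+p(x)\int\big(f(x+z)-f(x)-zf'(x)\big)\pi(dz).$$
A cell with load $x$ dies at rate $q$ and divides at rate $r(x)=\alpha x+\beta$. Its daughters receive $\Theta x$ and $(1-\Theta)x$ and then evolve independently. The law $\kappa$ of $\Theta$ is carried by $(0,1)$ and symmetric about $1/2$.

Let $V_t$ be the set of cells alive at time $t$. For $u\in V_t$ and $s\le t$, let $X^u_s$ be the load of the ancestor of $u$ at time $s$. We denote by $(\mathcal F_t)$ the filtration of the population and set
$$Z_t=\sum_{u\in V_t}\delta_{X^u_t},\qquad N_t=\mathrm{Card}(V_t),\qquad P_t=\sum_{u\in V_t}X^u_t .$$

\subsection{Assumptions}

The following is in force throughout.

\begin{assLD}[Linear Division]\leavevmode
\begin{enumerate}[label=\roman*)]
\item $\alpha,\beta>0$, $g,q\ge0$, $g\neq\beta$, and $\lambda:=\max(g,\beta)-q>0$.
\item On $\R_+$, $\sigma$ is locally $1/2$-H\"older, and $p$ is locally Lipschitz and nondecreasing. Moreover $\sigma(0)=p(0)=0$, and $\sigma^2(x)+p(x)=O(x^2)$ as $x\to\infty$.
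\item $\int z^2\pi(dz)<\infty$.
\end{enumerate}
\end{assLD}

This is weaker than Assumptions EU and LDCG++ of \cite{MS}, which also ask for $xp'(x)\geq p(x)$ and $\int(z\vee z^6)\pi(dz)<\infty$. The case $g=\beta$ is excluded there as well \cite[Section 4.3]{MS}. Equation \eqref{eq:sde} has a pathwise unique nonnegative strong solution \cite[Proposition 1]{PP}, and the population is a non-explosive branching Markov process \cite[Section 2]{M1}. Note that
\begin{equation}\label{eq:Lambda}
p(x)\le C(x+x^2),\qquad \Lambda(x):=2\sigma^2(x)+p(x)\int z^2\pi(dz)\le C(x+x^2).
\end{equation}

Let $\tau_z=\inf\{t\geq 0:\X_t\le z\}$. We call $0$ \emph{accessible} if $\P_x(\tau_0<\infty)>0$ for some $x>0$. Otherwise all the descendants of an infected cell are infected. Condition (LN0) of \cite{MS} implies that $0$ is accessible (see Appendix \ref{app}).

\section{Asymptotics of the ancestral trajectories}\label{sec:results}

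\subsection{The original statement}

Let $T\ge0$ and let $F:\mathbb D([0,T],\R_+)\to\R$ be bounded and measurable. When $T=0$ we regard $F$ as a function on $\R_+$. Put
$$S_t=\sum_{u\in V_{t+T}}F(X^u_{t+s},s\le T),\qquad a_t(y)=\E\Big[F\big(Y^{(t+T)}_{t+s},s\le T\big)\,\Big|\,Y^{(t+T)}_0=y\Big],$$
where $Y$ is the auxiliary process describing a typical cell (see Section \ref{sec:aux}). Theorem 3.7 of \cite{MS} asserts that, for all $x,y,T\ge0$ and all $F$,
\begin{equation}\label{eq:original}
\lim_{t\to\infty}\E_x\bigg[\one_{\{N_{t+T}\ge1\}}\Big(\frac{S_t}{N_{t+T}}-a_t(y)\Big)^2\bigg]=0 .
\end{equation}

\begin{thm}\label{thm:exact}
The convergence \eqref{eq:original} holds for all $x,y,T\ge0$ and all bounded measurable $F$ if and only if $g<\beta$ and $0$ is accessible.
\end{thm}

\begin{rem}
The proof in \cite{MS} rests on the minorization condition of its Lemma 5.6. That lemma assumes (LN0), which is not among the hypotheses of the theorem. Moreover, its constant comes from a comparison process whose drift depends on the time horizon, through a coefficient that is unbounded when $g>\beta$.
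\end{rem}

\subsection{A statement for all parameters}

For the other parameters, healthy initial cells must be left out. When $g>\beta$, we must also ask for the persistence of the infection rather than that of the cells. We therefore set
$$\mathcal X=\begin{cases}[0,\infty)&\text{if $g<\beta$ and $0$ is accessible},\\ (0,\infty)&\text{otherwise},\end{cases}
\qquad A_t=\begin{cases}\{N_t\ge1\}&\text{if }g<\beta,\\ \{P_t\ge1\}&\text{if }g>\beta.\end{cases}$$

\begin{thm}\label{thm:lln}
Fix $T\geq 0$ and a bounded measurable $F$. Then
\begin{equation}\label{eq:lln}
\lim_{t\to\infty}\E_x\bigg[\one_{A_{t+T}}\Big(\frac{S_t}{N_{t+T}}-a_t(y)\Big)^2\bigg]=0
\end{equation}
holds for all $x,y\in\mathcal X$ if and only if
\begin{equation}\label{eq:forget}
\lim_{t\to\infty}\big(a_t(x)-a_t(y)\big)=0\qquad\text{for all }x,y\in\mathcal X.
\end{equation}
\end{thm}

For $g<\beta$, \eqref{eq:lln} is the same as \eqref{eq:original}. The next result checks the criterion. We write $\mathbf 0$ for the null path.

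\begin{prop}\label{prop:forget}
Condition \eqref{eq:forget}, and hence \eqref{eq:lln}, holds in each of the following cases.
\begin{enumerate}[label=\roman*)]
\item $g<\beta$ and $0$ is accessible.
\item $g<\beta$ and $F$ is continuous at $\mathbf 0$ for the uniform norm.
\item $g<\beta$, and there are $b,\sigma_0>0$ such that $\sigma^2(x)=\sigma_0^2x^2$ and $p(x)=0$ on $[0,b]$.
\item $g>\beta$ and $\sigma$ is not identically zero.
\end{enumerate}
In cases i) and ii), $a_t(x)\to F(\mathbf 0)$ for every $x\ge0$.
\end{prop}

For $g>\beta$, it remains to say when the original indicator can be kept.

\begin{prop}\label{prop:indicator}
Let $g>\beta$ and $x,y>0$.
\begin{enumerate}[label=\roman*)]
\item If $P_t\to\infty$ $\P_x$-almost surely on the survival of the cells, then \eqref{eq:original} and \eqref{eq:lln} are equivalent. This is the case if $\beta\le q$, or if $q=0$ and $\sup_{z>0}\Lambda(z)/z^2<2g$.
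\item Otherwise \eqref{eq:original} fails for $T=0$ and $F(z)=1\wedge z$. This is the case if $\beta>q$, $0$ is accessible and $x$ is small enough.
\end{enumerate}
\end{prop}

These results settle the case (LN0), in which the proof of \cite{MS} is carried out. There \eqref{eq:lln} holds for all $x,y\in\mathcal X$ and all $F$, while \eqref{eq:original} holds for all $x,y>0$ and all $F$ if and only if $g<\beta$ or $\beta\le q$. Without (LN0), we do not claim that our explicit sufficient conditions are necessary.

\medskip
\noindent{\bf Running example.} We take the example of \cite{MS}, namely $\sigma^2(x)=\alpha_\sigma x^2+\beta_\sigma x$, $p=0$ and $\kappa=\delta_{1/2}$. It satisfies the hypotheses of \cite[Theorem 3.7]{MS}.
\begin{itemize}
\item If $\beta_\sigma>0$, then (LN0) holds. In particular, for $\sigma^2(x)=x$, $\alpha=\beta=1$, $g=2$ and $q=0$, \eqref{eq:original} fails with a continuous $F$ and small $x=y>0$. The first cell may recover and found a healthy population, whereas the typical cell stays infected with probability bounded away from $0$.
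\item If $\beta_\sigma=0<\alpha_\sigma$, then \eqref{eq:lln} holds for all $x,y>0$ and all $F$. So does \eqref{eq:original} if $g<\beta$, if $\beta\le q$, or if $q=0$ and $\alpha_\sigma<g$.
\item If $\alpha_\sigma=\beta_\sigma=0$, all loads at time $t$ have the form $xe^{gt}2^{-n}$. Take $T=0$ and let $F$ be the indicator of $\{2^k:k\in\mathbb Z\}$. Then $a_t(1)=1$ and $a_t(3)=0$ whenever $e^{gt}$ is a power of $2$. So \eqref{eq:forget} can fail, for $g<\beta$ as well as for $g>\beta$. This is the known periodicity of equal mitosis \cite{GM}.
\end{itemize}

\section{Many-to-One formula and size of the population}\label{sec:mto}

\subsection{The auxiliary process}\label{sec:aux}

Let $M_tf(x)=\int f(z)M_t(x,dz)=\E_x\langle Z_t,f\rangle$ be the first-moment semigroup, and let $m_t(x)=\E_x[N_t]$. The law of $Y^{(t)}$ is characterised by the Many-to-One formula \cite[Theorem 3.1]{M1}: for bounded measurable $H$,
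$$\E_x\Big[\sum_{u\in V_t}H(X^u_s,s\le t)\Big]=m_t(x)\,\E\big[H(Y^{(t)}_s,s\le t)\,\big|\,Y^{(t)}_0=x\big].$$
All that we need to know about $Y$ is thus
\begin{equation}\label{eq:a}
a_t(x)=\E_x[S_t]/m_{t+T}(x).
\end{equation}

\subsection{Two martingales}

\begin{lemma}\label{lem:moments}
The process $e^{-(g-q)t}P_t$ is a martingale, and for all $x,t\ge0$,
\begin{equation}\label{eq:mean}
m_t(x)=e^{(\beta-q)t}+\alpha x\,\frac{e^{(g-q)t}-e^{(\beta-q)t}}{g-\beta}\le C(1+x)e^{\lambda t},
\end{equation}
\begin{equation}\label{eq:second}
\int z^2M_t(x,dz)\le x^2+Cxe^{\lambda t},\quad \E_x[P_t^2]\le C(x+x^2)e^{2\lambda t},\quad \E_x[N_t^2]\le C(1+x^2)e^{2\lambda t}.
\end{equation}
If $g>\beta$, then $e^{-\lambda t}\big(N_t-\alpha P_t/(g-\beta)\big)\to0$ in $\mathbb L^2$.
\end{lemma}

\begin{proof}
For a polynomial $f$ of degree at most $2$, It\^o's formula shows that $\langle Z_t,f\rangle-\int_0^t\langle Z_s,\mathcal Bf\rangle ds$ is a local martingale, where
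$$\mathcal Bf(x)=\mathcal Gf(x)+r(x)\big(2\E[f(\Theta x)]-f(x)\big)-qf(x).$$
We have $\mathcal Bx=(g-q)x$ and $\mathcal B1=\alpha x+\beta-q$. Moreover, by \eqref{eq:Lambda} and thanks to the negative cubic term,
$$\mathcal Bx^2=(2g-q)x^2+\Lambda(x)-2\E[\Theta(1-\Theta)](\alpha x+\beta)x^2\le Cx .$$
Localisation and Fatou's lemma give, in turn, $\E_x[P_t]\le xe^{(g-q)t}$, then $m_t(x)\le C(1+x)e^{\lambda t}$, and then the first bound in \eqref{eq:second}.

The functions $h_1(x)=x$ and $h_2(x)=1-\alpha x/(g-\beta)$ satisfy $\mathcal Bh_i=\mu_ih_i$, with $\mu_1=g-q$ and $\mu_2=\beta-q$. So $e^{-\mu_it}\langle Z_t,h_i\rangle$ is a local martingale. A division increases $\langle Z_t,h_i\rangle$ by $h_i(0)$, so its predictable bracket is $\int_0^te^{-2\mu_is}\langle Z_s,\Gamma_i\rangle ds$, where
$$\Gamma_i=(h_i')^2\Lambda+h_i(0)^2r+qh_i^2 .$$
The bounds already obtained give $M_s\Gamma_1(x)\le C(x+x^2)e^{\lambda s}$ and $M_s\Gamma_2(x)\le C(1+x^2)e^{\lambda s}$. Both local martingales are therefore square integrable martingales, and
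$$e^{-2\lambda t}\,\mathrm{Var}_x\langle Z_t,h_i\rangle=\int_0^te^{-2(\lambda-\mu_i)(t-s)}e^{-2\lambda s}M_s\Gamma_i(x)\,ds .$$
This is at most $C(x+x^2)$ for $i=1$ and $C(1+x^2)$ for $i=2$, and it tends to $0$ if $\mu_i<\lambda$. All the claims follow, since $N_t=\langle Z_t,h_2\rangle+\alpha P_t/(g-\beta)$.
\end{proof}

By \eqref{eq:mean}, $e^{-\lambda t}m_t(x)$ has a positive limit for every $x\in\mathcal X$. The next lemma is the corresponding lower bound for $N_t$.

\begin{lemma}\label{lem:growth}
Let $x\in\mathcal X$. There is an event $A$ with $\P_x(A)>0$ such that $\one_{A_t}\to\one_A$ almost surely and
$$\lim_{\delta\to0}\limsup_{t\to\infty}\P_x\big(A,\ N_t\le\delta e^{\lambda t}\big)=0 .$$
If $g>\beta$, then almost surely $P_t\to\infty$ on $A$ and $P_t\to0$ outside $A$.
\end{lemma}

\begin{proof}
{\it Case $g<\beta$.} Let $A=\{\liminf e^{-\lambda t}N_t>0\}$. Regard the divisions as triggered by two clocks, with rates $\beta$ and $\alpha x$, and discard one daughter each time the second clock rings. What remains of the progeny of any cell is a linear birth and death process with rates $\beta$ and $q$. Its size times $e^{-\lambda t}$ is a martingale with mean one, bounded in $\mathbb L^2$, so its limit is positive with some probability $c>0$. Hence $\P_x(A|\mathcal F_s)\ge c\one_{A_s}$. By L\'evy's zero-one law, $\one_{A_s}\to0$ outside $A$. Since $A\subset A_s$ for all $s$, the claims follow.

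{\it Case $g>\beta$.} The martingale $e^{-\lambda t}P_t$ converges almost surely and in $\mathbb L^2$ to a limit $W$, with $\E_x[W]=x$ and $\E_x[W^2]\le C(x+x^2)$. Let $A=\{W>0\}$. Given $\mathcal F_s$, the variable $e^{\lambda s}W$ is a sum of independent such limits, one for each cell of $V_s$. It has mean $P_s$ and second moment at most $C(P_s+P_s^2)$. By the Cauchy--Schwarz inequality,
$$\P_x(A|\mathcal F_s)\ge\frac{P_s}{C(1+P_s)} .$$
L\'evy's law gives $P_s\to0$ outside $A$, and clearly $P_s\to\infty$ on $A$. Finally, $e^{-\lambda t}N_t\to\alpha W/(g-\beta)$ in $\mathbb L^2$ by Lemma \ref{lem:moments}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lln}}\label{sec:lln}

Suppose that \eqref{eq:lln} holds for $(x,y)$ and for $(x,x)$. The triangle inequality in $\mathbb L^2$ gives $|a_t(x)-a_t(y)|\,\P_x(A_{t+T})^{1/2}\to0$, and \eqref{eq:forget} follows from Lemma \ref{lem:growth}.

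Conversely, assume \eqref{eq:forget} and let $x,y\in\mathcal X$. For $s\le t$, put $D=S_t-a_{t-s}(1)N_{t+T}$. Given $\mathcal F_s$, $D$ is a sum of independent terms, one for each cell of $V_s$. By \eqref{eq:a} and \eqref{eq:second}, the term of a cell with load $z$ has mean $m_{t+T-s}(z)(a_{t-s}(z)-a_{t-s}(1))$ and variance at most $C(1+z^2)e^{2\lambda(t-s)}$. Therefore
\begin{align*}
e^{-2\lambda t}\,\E_x\big[\mathrm{Var}(D|\mathcal F_s)\big]&\le Ce^{-2\lambda s}\int(1+z^2)M_s(x,dz)\le C_xe^{-\lambda s},\\
e^{-\lambda t}\,\E_x\big|\E[D|\mathcal F_s]\big|&\le\int e^{-\lambda t}m_{t+T-s}(z)\,|a_{t-s}(z)-a_{t-s}(1)|\,M_s(x,dz)=:\eps_{s,t}(x).
\end{align*}
Fix $s$ and let $t\to\infty$. The last integrand is at most $C(1+z)$, and it tends to $0$ for $z\in\mathcal X$. If $0\notin\mathcal X$, then either $0$ is inaccessible and $M_s(x,\{0\})=0$, or $g>\beta$ and $e^{-\lambda t}m_{t+T-s}(0)\to0$. So $\eps_{s,t}(x)\to0$ by dominated convergence.

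The same bound under $\P_y$ gives $m_{t+T}(y)|a_t(y)-a_{t-s}(1)|=|\E_y[D]|\le e^{\lambda t}\eps_{s,t}(y)$, so that $a_t(y)-a_{t-s}(1)\to0$. Altogether,
$$\limsup_{t\to\infty}e^{-\lambda t}\,\E_x\big|S_t-a_t(y)N_{t+T}\big|\le C_xe^{-\lambda s/2}.$$
As $s$ is arbitrary, the left-hand side is $0$. By Lemma \ref{lem:growth}, $\one_{A_{t+T}}(S_t/N_{t+T}-a_t(y))$ tends to $0$ in probability. It is bounded by $2\|F\|_\infty$, so it tends to $0$ in $\mathbb L^2$. \qed

\subsection{Proof of Proposition \ref{prop:forget} i) and ii)}

\begin{lemma}\label{lem:recover}
Suppose that $0$ is accessible. As $z\to0$, with $\P_z$-probability tending to one, the load of the first cell reaches $0$ before time $1$ and before this cell divides or dies.
\end{lemma}

\begin{proof}
Choose $x>0$ with $\E_x[e^{-\tau_0}]>0$. Since $\X$ has no negative jumps,
$$\E_x[e^{-\tau_0}]=\E_x[e^{-\tau_z}]\,\E_z[e^{-\tau_0}],\qquad 0<z<x.$$
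The nonnegative supermartingale $e^{-gt}\X_t$ vanishes as soon as its left limit does, so $\tau_z\uparrow\tau_0$ as $z\downarrow0$. Hence $\E_z[e^{-\tau_0}]\to1$, that is, $\tau_0\to0$ in $\P_z$-probability. The probability of a division or a death before $\tau_0\wedge1$ is at most $\alpha ze^{g}+(\beta+q)\E_z[\tau_0\wedge1]$, which tends to $0$.
\end{proof}

We may assume that $F(\mathbf 0)=0$. Let $\omega(\delta)=\sup\{|F(w)|:\sup w\le\delta\}$ and $P^*=\sup_{1\le s\le1+T}P_s$, so that $|S_1|\le N_{1+T}\,\omega(P^*)$. As $z\to0$, the bounded variable $\omega(P^*)$ tends to $0$ in $\P_z$-probability. In case i) this follows from Lemma \ref{lem:recover} and $\omega(0)=0$. In case ii) it follows from Doob's inequality for $e^{-(g-q)s}P_s$ and $\omega(0+)=0$.

By the Cauchy--Schwarz inequality and \eqref{eq:second}, $f(z):=\E_z[S_1]$ tends to $f(0)=0$ as $z\to0$. Since $|f(z)|\le C(1+z)$, for every $\eps>0$ we have $|f(z)|\le\eps+C_\eps z$. As $g<\beta$, $m_t(x)$ is increasing in $t$ and at least $e^{\lambda t}$. The branching property at time $t$ now gives
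$$|a_{t+1}(x)|=\frac{|M_tf(x)|}{m_{t+1+T}(x)}\le\eps+C_\eps xe^{(g-\beta)t}.$$
Hence $a_t(x)\to0$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

Sufficiency is Theorem \ref{thm:lln} together with Proposition \ref{prop:forget} i). Conversely, suppose that \eqref{eq:original} always holds. Use it with $T=0$, $x=1$ and $y\in\{0,1\}$. As at the start of Section \ref{sec:lln}, we get $a_t(1)-a_t(0)\to0$, that is, $a_t(1)\to F(0)$ for every $F$.

If $0$ is inaccessible, this is false for $F=\one_{(0,\infty)}$. If $g>\beta$, it is false for $F(z)=1\wedge z$. Indeed $z^2\le(1\wedge z)(z+z^2)$, so the Cauchy--Schwarz inequality and Lemma \ref{lem:moments} give, for $y>0$,
\begin{equation}\label{eq:positive}
a_t(y)=\frac{\int(1\wedge z)M_t(y,dz)}{m_t(y)}\ge\frac{y^2e^{2\lambda t}}{m_t(y)\int(z+z^2)M_t(y,dz)}\ge\frac1{C_y}.
\end{equation}
Both theorems are now proved. \qed

\subsection{Proof of Proposition \ref{prop:indicator}}

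Let $\Sigma$ be the event that the cells survive. It contains the event $A$ of Lemma \ref{lem:growth}. If $\P_x(\Sigma\setminus A)=0$, then $\one_{\{N_t\ge1\}}-\one_{A_t}\to0$ almost surely, and the two statements are equivalent. Otherwise take $T=0$ and $F(z)=1\wedge z$. On $\Sigma\setminus A$ we have $S_t/N_t\le P_t\to0$, so \eqref{eq:positive} rules out \eqref{eq:original}. It remains to treat the three particular cases.

Let $\beta>q$ and let $0$ be accessible. The progeny of a healthy cell survives with positive probability, so Lemma \ref{lem:recover} gives $\P_x(\Sigma\setminus A)>0$ for small $x$.

Let $\beta\le q$ and $H(n)=\sum_{k=1}^n1/k$. While $N_t\ge1$ and $\alpha P_t\le\beta$, the drift of $H(N_t)$ is $(\beta N_t+\alpha P_t)/(N_t+1)-q\le0$. Started at any integer time and stopped when $\alpha P_t>\beta$, $H(N_t)$ is thus a nonnegative supermartingale, and it converges. So $N_t$ is eventually constant on $\{P_t\to0\}$. The constant is $0$, because every cell eventually divides or dies.

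Finally, let $q=0$ and $\Lambda(z)\le2cz^2$ with $c<g$. Choose $\eps>0$ with $(1+\eps)c\le g$. By It\^o's formula, the drift of $P_t^{-\eps}$ is at most $\eps((1+\eps)c-g)P_t^{-\eps}\le0$. Optional stopping gives $\P_x(\inf_tP_t<\delta)\le(\delta/x)^\eps$ for every $\delta>0$, so $\P_x(A)=1$. \qed

\subsection{Proof of Proposition \ref{prop:forget} iii)}

We compare with the auxiliary process of a population that divides at constant rate \cite{BT}. Let
$$\xi_t=e^{(g-\sigma_0^2)t+\sqrt2\sigma_0B_t}\,\Theta_1\cdots\Theta_{n_t},$$
where $(n_t)$ is a Poisson process with rate $2\beta$, the $\Theta_i$ have law $\kappa$, and all these objects are independent. Then $e^{(\beta-g)t}\xi_t$ is a martingale with mean one. For $f\ge0$ and $z>0$,
$$e^{-\lambda t}M_tf(z)\ge\E\Big[f(z\xi_t)\,e^{-\alpha z\int_0^t\xi_sds}\,;\ \sup_{s\le t}z\xi_s<b\Big].$$
To see this, count only the cells whose ancestral load stayed below $b$. Given the load $X$ along the lineage, each of the $2^n$ cells of generation $n$ is alive at time $t$, with prescribed division times, with density at least $\beta^ne^{-(\beta+q)t-\alpha\int_0^tX_sds}$. It remains to note that $2^n\beta^ne^{-(\beta+q)t}=e^{\lambda t}(2\beta)^ne^{-2\beta t}$.

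The right-hand side defines a measure of mass at least $1-\alpha z/(\beta-g)-z/b$. It lies below the law $\mathcal L(z\xi_t)$ and below $e^{-\lambda t}M_t(z,\cdot)$, whose mass is at most $1+Cz$. Hence
$$\|e^{-\lambda t}M_t(z,\cdot)-\mathcal L(z\xi_t)\|\le Cz .$$
Moreover $\|\mathcal L(z\xi_t)-\mathcal L(\xi_t)\|\to0$, since $\ln\xi_t$ has an independent Gaussian summand whose variance tends to infinity. For $x>0$, we integrate against $e^{-\lambda s}M_s(x,dz)$, which does not charge $0$, and get
$$\limsup_{t\to\infty}\big\|e^{-\lambda(s+t)}M_{s+t}(x,\cdot)-e^{-\lambda s}m_s(x)\mathcal L(\xi_t)\big\|\le Cxe^{(g-\beta)s}.$$
Both measures have mass at least one, so normalising them at most doubles their distance. As $s$ is arbitrary, the probabilities $\nu^x_t=M_t(x,\cdot)/m_t(x)$ satisfy $\|\nu^x_t-\nu^y_t\|\to0$ for $x,y>0$.

Now $a_t(x)=\nu_t^x(f)\,m_t(x)/m_{t+T}(x)$, where $f(z)=\E_z[S_0]$ satisfies $|f(z)|\le C(1+z)$. The ratio tends to $e^{-\lambda T}$, and $\{z>1\}$ contributes at most $Cxe^{(g-\beta)t}$ to $\nu^x_t(f)$. This proves \eqref{eq:forget}. \qed

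\subsection{Proof of Proposition \ref{prop:forget} iv)}

Here $\lambda=g-q$, so
$$K_t(x,dz)=e^{-\lambda t}\,\frac zx\,M_t(x,dz)$$
is a time-homogeneous Markov semigroup on $(0,\infty)$. For $v(x)=x+1/x$, Lemma \ref{lem:moments} gives a constant $C_0\ge1$ such that
\begin{equation}\label{eq:drift}
K_tv(x)\le e^{-\lambda t}x+e^{-(g-\beta)t}/x+C_0 .
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $R>1$. For every large enough $t$ there is $\eps\in(0,1)$ such that $\|K_t(x,\cdot)-K_t(y,\cdot)\|\le2-2\eps$ for all $x,y\in[1/R,R]$.
\end{lemma}

\begin{proof}
{\it Step 1: two close loads can be merged.} Choose $x_0>0$ with $c:=\sigma^2(x_0)/2>0$. Let $I\subset(0,\infty)$ be a compact interval centred at $x_0$, so short that $\sigma^2\ge c$ on $I$ and $g\sqrt d-cd^{-3/2}\le-2$ for $0<d\le|I|$. Run two solutions $\X,\X'$ of \eqref{eq:sde} from points $x\ge y$ of $I$, with the same Poisson measure. Their Brownian motions are independent until the solutions meet, and equal afterwards.

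Since $p$ is nondecreasing, $\Delta=\X-\X'$ has no negative jumps while it is positive, so it stays nonnegative. Let $\tau$ be the first time at which $\Delta=0$ or one of the solutions leaves $I$. By concavity, the compensated jumps contribute a nonpositive term to the drift of $\sqrt\Delta$. Before $\tau$, this drift is therefore at most $(g\sqrt\Delta-c\Delta^{-3/2})/2\le-1$. Hence $\E[\tau]\le\sqrt{x-y}$.

By Doob's inequality, there is $\delta>0$ such that a solution started in the middle half of $I$ leaves $I$ by time $\delta$ with probability at most $1/8$. Let $U=[x_0-\rho,x_0+\rho]$ lie in this middle half, with $0<\sqrt{2\rho}\le\delta/4$. For $x,y\in U$, with probability at least $1/2$, both solutions stay in $I$ up to time $\delta$ and agree at that time. Since $r+q$ is bounded on $I$, counting only the first cell gives $c_1>0$ such that
\begin{equation}\label{eq:merge}
M_\delta(x,I\cap E)+M_\delta(y,I\setminus E)\ge c_1\qquad\text{for all $x,y\in U$ and all Borel sets $E$}.
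\end{equation}

{\it Step 2: some cell comes close to $x_0$.} Take $\theta\in(0,1)$ in the support of $\kappa$. Set $\eta=\rho/(4x_0)$ and $L=x_0\theta^{-n}>R$, and let $\psi(z)=z\one_{\{z\le(1+\eta)L\}}$. For $z\le L$ we have $p(z)\le CLz$ by \eqref{eq:Lambda}, and so
$$\mathcal G\psi(z)\ge gz-p(z)\int_{w>\eta L}(z+w)\pi(dw)\ge z\Big(g-C_\eta\int_{w>\eta L}w^2\pi(dw)\Big).$$
Fix $n$ so large that this is at least $gz/2$. Then $e^{-gt/2}\psi(\X_t)$, stopped at $\zeta=\inf\{t:\X_t\ge L\}$, is a bounded submartingale. For $x\in[1/R,R]$ it follows that
$$1/R\le(1+\eta)L\,\P_x\big(\zeta\le t,\ \X_\zeta\le(1+\eta)L\big)+Le^{-gt/2}.$$
Choose $t_0$ with $Le^{-gt_0/2}\le1/(2R)$. The rate $r+q$ is bounded before $\zeta$. Thus the first cell reaches $[L,(1+\eta)L]$ by time $t_0$ with probability bounded below, uniformly in $x$.

Next, $r\ge\beta$, the rate $r+q$ is locally bounded, and loads move little in a short time, uniformly on compact sets. So a cell with load $z$ in a given compact set has, with probability bounded below, a daughter born within time $1/n$ with load within $\rho/(4n)$ of $\theta z$. We apply this $n$ times, and note that $\theta^n[L,(1+\eta)L]=[x_0,x_0+\rho/4]$. With probability bounded below uniformly in $x\in[1/R,R]$, some cell is born by time $t_0+1$ with load within $\rho/2$ of $x_0$.

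{\it Step 3: this cell can wait.} Let $\ell(z)=(\rho^2-(z-x_0)^2)_+$ and $\varphi=\ell^3$. This function is $\mathcal C^2$ with support $U$. We claim that $\mathcal G\varphi\ge-C\varphi$. Outside $U$, $\mathcal G\varphi\ge0$. On $U$ we have $|\varphi'|\le C\ell^2$ and $\varphi''=24(z-x_0)^2\ell-6\ell^2$, so $\varphi$ is convex on each of the half-lines $|z-x_0|\ge\rho/2$. If $3\rho/4\le|z-x_0|\le\rho$, the jumps smaller than $\rho/4$ thus contribute a nonnegative term to $\mathcal G\varphi(z)$, and the others contribute at least $-C\ell^2$. Hence $\mathcal G\varphi\ge c\rho^2\ell-C\ell^2\ge0$ near the endpoints of $U$. On the rest of $U$, $\varphi$ is bounded away from $0$ and $\mathcal G\varphi$ is bounded. This proves the claim, and It\^o's formula yields
$$\E_z\Big[\varphi(\X_s)e^{-\int_0^s(r(\X_u)+q)du}\Big]\ge e^{-Cs}\varphi(z).$$

Apply this to the cell of Step 2, from its birth time. For each $t\ge t_0+1$ we obtain $c_2>0$ such that $M_t(x,U)\ge c_2$ for all $x\in[1/R,R]$. With \eqref{eq:merge}, this gives
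$$K_{t+\delta}(x,E)+K_{t+\delta}(y,E^c)\ge c_1c_2\,e^{-\lambda(t+\delta)}\,\frac{\min I}{R}$$
for all $x,y\in[1/R,R]$ and all Borel sets $E$, which is the desired bound.
\end{proof}

We conclude with the argument of \cite{HM}. Take $R=8C_0$. Fix $t_1$ so large that $K=K_{t_1}$ satisfies $Kv\le v/2+C_0$ and the conclusion of Lemma \ref{lem:overlap}. Put $\vartheta=\eps/(2C_0)$, and write $w=v(x)+v(y)$.

Suppose that $|\phi(x)-\phi(y)|\le2+\vartheta w$ for all $x,y>0$. After subtracting the constant $\sup(\phi-1-\vartheta v)$, we have $|\phi|\le1+\vartheta v$. Hence
$$|K\phi(x)-K\phi(y)|\le\|K(x,\cdot)-K(y,\cdot)\|+\frac{\vartheta w}2+\eps\le
\begin{cases}2-\eps+\vartheta w/2&\text{if }w\le R,\\ 2+3\vartheta w/4&\text{if }w>R.\end{cases}$$
In both cases this is at most $\gamma(2+\vartheta w)$, where $\gamma=(2+3\eps)/(2+4\eps)<1$. We iterate, and use \eqref{eq:drift} for the remainder of $t$ modulo $t_1$. This shows that $K_t\phi(x)-K_t\phi(y)\to0$ whenever $|\phi|\le Cv$.

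Finally, let $f(z)=\E_z[S_0]$ and $\phi(z)=(f(z)-f(0))/z$, so that $|\phi|\le Cv$. For $x>0$, \eqref{eq:a}, \eqref{eq:mean} and \eqref{eq:drift} give
$$a_t(x)=\frac{xe^{\lambda t}K_t\phi(x)+f(0)m_t(x)}{m_{t+T}(x)}=e^{-\lambda T}\Big(\frac{g-\beta}{\alpha}K_t\phi(x)+f(0)\Big)+o(1),$$
and \eqref{eq:forget} follows. \qed

\appendix

\section{Accessibility of zero under (LN0)}\label{app}

Condition (LN0) of \cite{MS} asks that, for some $\eta>0$ and all small $u$,
$$g-\sigma^2(u)/u^2\le-\ln(1/u)\big(\ln\ln(1/u)\big)^{1+\eta}.$$
It implies $\int_{0+}u\,\sigma^{-2}(u)du<\infty$. Absorption under (LN0) is known \cite{MS21}; we include a direct proof from this integral condition.

Let $\psi(x)=\int_0^b(x\wedge u)\sigma^{-2}(u)du$, with $b>0$ so small that $\psi(b)<\infty$ and $g\psi(b)\le1/2$. This function is continuous, concave, increasing on $[0,b]$ and constant afterwards. On $(0,b)$ we have $\sigma^2\psi''=-1$ and $x\psi'(x)\le\psi(b)$, and the jump term of $\mathcal G\psi$ is nonpositive. So $\mathcal G\psi\le-1/2$ there. For $0<x<b$, the exit time $\tau$ of $(0,b)$ therefore satisfies
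$$\E_x[\psi(\X_{t\wedge\tau})]+\tfrac12\E_x[t\wedge\tau]\le\psi(x).$$
Hence $\tau<\infty$ almost surely, and $\P_x(\X_\tau\ge b)\le\psi(x)/\psi(b)<1$. Thus $0$ is accessible.

\end{document}
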